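# Sum-rule determination of the intradimer exchange in the mixed spin-dimer system Ba$_{3-x}$Sr$_x$Cr$_2$O$_8$

Claude

*Autonomous unpublished manuscript*

## Abstract

The exchange constants of the dimerized antiferromagnets Ba$_{3-x}$Sr$_x$Cr$_2$O$_8$ are usually obtained by fitting neutron data to the random phase approximation (RPA), whose error is uncontrolled. We report a determination of the intradimer constant $J_0$ that does not rely on this approximation. For any Heisenberg dimer magnet, the centroid of the singlet-triplet spectrum exceeds the mean $J_0$ by an amount fixed exactly by the ground-state energy. We prove explicit upper and lower bounds on this amount and on the effect of unmeasured line intensities. They allow frustration and quenched disorder, and they hold at the coupling strength of the real material. Under two stated assumptions, the published dispersion of Ba$_{0.1}$Sr$_{2.9}$Cr$_2$O$_8$ implies $4.99\le J_0\le5.23$ meV, which excludes the reported 5.332(2) meV. The best estimate is 5.15(3) meV, close to the susceptibility value of 5.04(8) meV. The reported 6.9% decrease of the interdimer exchange disappears when the same couplings are compared in the two crystals.

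## I. Introduction

Antiferromagnets built from spin dimers are a standard setting for the Bose-Einstein condensation of triplons, and chemical substitution is the usual way to add disorder to them [1]. Substitution changes the exchange constants by a few percent. These constants must therefore be known to about the same accuracy.

In Ba$_3$Cr$_2$O$_8$ and Sr$_3$Cr$_2$O$_8$, pairs of Cr$^{5+}$ ions form spin-$\frac12$ dimers on stacked triangular layers. Their exchange constants were obtained from RPA fits to the triplon dispersion [2,3]. Gazizulina, Quintero-Castro and Schilling [4] extended this work to the mixed crystal with $x=2.9$. They found $J_0=5.332(2)$ meV and an interdimer constant $J_e$ that is 6.9% below that of the parent compound. Their susceptibility data gave only 5.04(8) meV, and they suggested that the neutron value is nearer the truth. Its quoted uncertainty, however, does not include the error of the RPA.

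Corrections to the RPA can be calculated by expanding in the interdimer coupling [5] or in the inverse coordination number $1/z$ [6,7]. Jensen *et al.* [6] applied the $1/z$ expansion to Sr$_3$Cr$_2$O$_8$. Such expansions give the leading corrections but no bound on the remainder.

The first-moment sum rule of Hohenberg and Brinkman [8] is exact and has been used to measure bond energies [9,10]. It contains products of exchange constants and spin correlations, and for this reason it gave no absolute exchange constants for Sr$_3$Cr$_2$O$_8$ [3]. General schemes for reconstructing a Hamiltonian from the dynamical structure factor have also been proposed [11]. We know of no earlier rigorous error bound for an exchange constant obtained from a triplon dispersion.

Here, we derive such a bound and apply it to the data of Ref. [4]. The sum rules we start from are standard, and the leading correction that we recover is contained in the expansions above. The new result is a nonperturbative, two-sided enclosure of $J_0$ for a frustrated and disordered crystal. No new measurements or simulations are involved.

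## II. Model and spectral moments

We consider $N$ dimers at positions $\mathbf R_i$ on a large periodic lattice, with

$$H=\sum_iJ_i\hat n_i+V,\qquad V=\sum_{\langle ij\rangle}\sum_{a,b=1}^2J_{ij}^{ab}\,\mathbf S_{ia}\cdot\mathbf S_{jb}.\tag{1}$$

Here $\hat n_i=\mathbf S_{i1}\cdot\mathbf S_{i2}+\frac34$ projects on the triplet of dimer $i$, and $0<J_{\min}\le J_i\le J_{\max}$. All couplings may vary from site to site, and the interdimer couplings may have either sign. Anisotropy and unpaired impurity spins are neglected, as in the fit of Ref. [4].

Let $\psi$ be a ground state, with energy $E_0=-N\varepsilon$. The product of singlets has zero energy, so $\varepsilon\ge0$. We write $n_i=\langle\hat n_i\rangle$, $\mathcal N=\sum_i\hat n_i$ and $n=\langle\mathcal N\rangle/N$.

We define $\mathbf M_i=\mathbf S_{i1}+\mathbf S_{i2}$ and $\mathbf D_i=\sum_as_a\mathbf S_{ia}$, with $s_1=1$ and $s_2=-1$. In terms of the singlet $|s\rangle$ and the triplets $|t_\alpha\rangle=D^\alpha|s\rangle$,

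$$D^\alpha=b^\alpha+b^{\alpha\dagger},\qquad b^\alpha=|s\rangle\langle t_\alpha|.$$

The $b^\alpha$ are exact operators on the four dimer states and are not replaced by bosons.

The singlet-triplet line belongs to the structure factor of $\mathbf D_{\mathbf q}=N^{-1/2}\sum_ie^{i\mathbf q\cdot\mathbf R_i}\mathbf D_i$,

$$S(\mathbf q,\omega)=\sum_\alpha\langle D_{\mathbf q}^{\alpha\dagger}\,\delta(\omega-H+E_0)\,D_{\mathbf q}^\alpha\rangle,\tag{2}$$

which we average over $\pm\mathbf q$. For dimers with axis $\mathbf d$, it enters the neutron cross section with the factor $\sin^2(\mathbf Q\cdot\mathbf d/2)$.

The moments of the spectrum are $m_p(\mathbf q)=\int\omega^pS(\mathbf q,\omega)\,d\omega$. We denote Brillouin-zone averages by $\langle\cdot\rangle_{\mathbf q}$ and put $m_p=\langle m_p(\mathbf q)\rangle_{\mathbf q}$. Three characteristic energies will be needed:

$$\bar\omega=\frac{m_1}{m_0},\qquad \omega_c(\mathbf q)=\frac{m_1(\mathbf q)}{m_0(\mathbf q)},\qquad \omega_h=\langle\omega_c^{-1}\rangle_{\mathbf q}^{-1}.\tag{3}$$

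The overall centroid $\bar\omega$ requires relative intensities. The harmonic mean $\omega_h$ requires only the line centroids $\omega_c(\mathbf q)$.

Each pair of dimers is characterized by

$$K_{ij}=\tfrac12\sum_{ab}s_as_bJ_{ij}^{ab},\qquad \ell_{ij}=\tfrac12\sum_{ab}|J_{ij}^{ab}|\ge|K_{ij}|.$$

The RPA function $\gamma(\mathbf q)$ of Ref. [4] is the Fourier transform of $K_{ij}$.

We also split each bond into a symmetric part, with $J^{11}=J^{22}=J_2$ and $J^{12}=J^{21}=J_3$, and remaining single couplings $J'$. For this splitting we set

$$g_{ij}=\tfrac12(|J_2|+|J_3|)+0.55\sum|J'|.$$

In the Cr compounds the in-plane bonds are symmetric, and each interlayer bond is a single coupling $J_1$. The interdimer network enters our bounds through four numbers:

$$J_s=\max_i\sum_j\ell_{ij},\quad G=\max_i\sum_jg_{ij},\quad \kappa=\frac1N\sum_{i,j}K_{ij}^2,\quad \kappa'=\frac1N\sum_{i,j}\ell_{ij}^2.\tag{4}$$

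For a uniform crystal with $J_3=0$, $J_s$ equals the $J_e$ of Ref. [4], and $\kappa=\kappa'=\langle\gamma^2\rangle_{\mathbf q}$.

## III. Results and discussion

### A. Sum rule for the intradimer constant

Since $\mathbf D_i^2=3-2\hat n_i$, the total weight is $m_0=3-2n$.

The first moment is half the expectation value of a double commutator [8]. For an operator $\sum_rf_r\mathbf S_r$, a bond $J\,\mathbf S_r\cdot\mathbf S_{r'}$ contributes $-J|f_r-f_{r'}|^2\langle\mathbf S_r\cdot\mathbf S_{r'}\rangle$. Hence

$$Nm_1(\mathbf q)=\sum_iJ_i(3-4n_i)-2\langle V\rangle+2\sum_{\langle ij\rangle,ab}s_as_bJ_{ij}^{ab}\langle\mathbf S_{ia}\cdot\mathbf S_{jb}\rangle\cos\mathbf q\cdot(\mathbf R_i-\mathbf R_j).\tag{5}$$

The last term vanishes in the zone average. The remaining terms combine to $Nm_1=\sum_iJ_i(3-2n_i)-2\langle H\rangle$. Dividing by $Nm_0$ gives

$$\boxed{\ \bar\omega-\bar J_0=\frac{2\varepsilon}{3-2n}\ },\qquad \bar J_0=\frac{\sum_iJ_i(3-2n_i)}{\sum_i(3-2n_i)}.\tag{6}$$

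The quantity $\bar J_0$ is the mean intradimer constant, with each dimer weighted by its spectral intensity. It equals $J_0$ in a uniform crystal.

All unknown spin correlations in $m_1$ have collapsed into the ground-state energy, which can be bounded without knowing $\psi$. In particular, **$\bar J_0\le\bar\omega$ for every Hamiltonian of the form (1)**, with equality only if the singlet product is a ground state. The weak two-triplon scattering in the $\mathbf M$ channel is not needed.

### B. Ground-state energy

We show that

$$\boxed{\ \frac{3\kappa}{16\mu_+}\le\varepsilon\le\frac{3\kappa}{16\mu_-}\ },\tag{7}$$

where

$$\mu_+=u_++\frac{3J_s^2}{4u_+},\qquad \mu_-=\frac{u_-+\sqrt{u_-^2-J_s^2/4}}{2},$$

with $u_+=J_{\max}+G$ and $u_-=J_{\min}-G$. The lower bound always holds, and the upper bound requires $u_-\ge J_s/2$.

For uniform $J_i=J_0$ and weak coupling, both bounds approach the second-order result $3\kappa/(16J_0)$. The resulting interval for $J_0$ then has a width of third order in the interdimer coupling.

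*Separation of pair creation.* We write $V=P+R$, where

$$P=F+F^\dagger,\qquad F=\sum_{\langle ij\rangle}\frac{K_{ij}}2\sum_\alpha b_i^\alpha b_j^\alpha.$$

On one bond, $P$ connects $|ss\rangle$ with the pair singlet $|\pi\rangle=3^{-1/2}\sum_\alpha|t_\alpha t_\alpha\rangle$, and the remainder $R_{ij}$ annihilates $|ss\rangle$. We claim that

$$\pm R_{ij}\le g_{ij}(\hat n_i+\hat n_j).\tag{8}$$

Since $R_{ij}$ is linear in the couplings, the two types of bond can be treated separately.

A symmetric bond equals $\frac K2\mathbf D_i\cdot\mathbf D_j+\frac L2\mathbf M_i\cdot\mathbf M_j$, with $K=J_2-J_3$ and $L=J_2+J_3$. The eigenvalues of $R_{ij}$ are $\pm K/2$ when one triplet is present, and $-L$, $-L/2$, $L/2$ when two are present. Equation (8) follows because $\max(|K|,|L|)=|J_2|+|J_3|$.

For a single coupling we may take $J'=1$, as Eq. (8) covers both signs. Then $R_{ij}=-\frac12$ on $|\pi\rangle$ and $R_{ij}=\frac14$ for total spin 2. For total spin 1 and a given spin projection, $R_{ij}=\frac14-|v\rangle\langle v|$, where in the normalized state $v$ the two coupled spins form a singlet.

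The diagonal elements of the bond are $0$ on the two one-triplet states and $-\frac14$ on the two-triplet state. Thus $v$ has total weight $\frac12$ on the former and $\frac12$ on the latter. The only nontrivial requirement is $|v\rangle\langle v|\le Z$, with $Z=\frac14+0.55(\hat n_i+\hat n_j)$. It holds because

$$\langle v|Z^{-1}|v\rangle=\frac{1/2}{0.80}+\frac{1/2}{1.35}<1.$$

Summing Eq. (8) over bonds gives $\pm R\le G\mathcal N$.

*Upper bound on $\varepsilon$.* We complete a square with Bogoliubov-type operators. Hastings [12] used this construction to reproduce perturbation theory for coupled qubits.

For any $\mu>0$, let $\beta_i^\alpha=b_i^\alpha\mp(4\mu)^{-1}\sum_jK_{ij}b_j^{\alpha\dagger}$. Operators on different dimers commute, and $\sum_\alpha[b_j^\alpha,b_j^{\alpha\dagger}]=3-4\hat n_j$. Therefore

$$0\le\mu\sum_{i,\alpha}\beta_i^{\alpha\dagger}\beta_i^\alpha=\mu\mathcal N\mp P+\frac1{16\mu}\Big[\sum_{j,l,\alpha}(K^2)_{jl}b_l^{\alpha\dagger}b_j^\alpha+\sum_j(K^2)_{jj}(3-4\hat n_j)\Big].$$

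The matrix $K$ has norm at most $J_s$, so the bracket is at most $J_s^2\mathcal N+3N\kappa$. Adding the bound on $R$, we obtain

$$\pm V\le\Big(G+\mu+\frac{J_s^2}{16\mu}\Big)\mathcal N+\frac{3N\kappa}{16\mu}.\tag{9}$$

For $\mu=\mu_-$, the coefficient of $\mathcal N$ equals $J_{\min}$. Hence $H\ge-3N\kappa/(16\mu_-)$, which is the upper bound in Eq. (7).

*Lower bound on $\varepsilon$.* We have $H\le H(1)$, where $H(t)=u_+\mathcal N+tP$. Let $p(t)=-\langle P\rangle_t/N$ and $n(t)=\langle\mathcal N\rangle_t/N$ in a ground state of $H(t)$. The identities $\langle[H(t),F]\rangle_t=0$ and $[\mathcal N,F]=-2F$ give

$$p(t)=\frac{t}{Nu_+}\langle[F,F^\dagger]\rangle_t.\tag{10}$$

Disjoint bonds do not contribute to the commutator. A bond paired with itself contributes

$$\tfrac34K_{ij}^2\big(|ss\rangle\langle ss|-|\pi\rangle\langle\pi|\big)\ge\tfrac34K_{ij}^2(1-\hat n_i-\hat n_j).$$

An ordered pair of bonds $ij$ and $il$, with $j\ne l$, contributes

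$$\tfrac14K_{ij}K_{il}\sum_{\alpha\beta}b_l^{\beta\dagger}\big(\delta_{\alpha\beta}|s\rangle\langle s|-|t_\beta\rangle\langle t_\alpha|\big)_i\,b_j^\alpha.$$

Regarded as a block matrix in $\beta$ and $\alpha$, the middle factor has norm 3. By the Cauchy-Schwarz inequality, the expectation value of this term is at most $\frac38|K_{ij}K_{il}|\langle\hat n_j+\hat n_l\rangle_t$ in modulus. Summing all contributions gives

$$\frac{\langle[F,F^\dagger]\rangle_t}{N}\ge\frac38\kappa-\frac34J_s^2\,n(t).$$

The ground-state energy of $H(t)$ is not positive, so $u_+n(t)\le tp(t)$. Inserting these two inequalities into Eq. (10) yields $p(t)\ge3\kappa t/(8\mu_+)$ for $0\le t\le1$.

The ground-state energy per dimer of $H(t)$ is concave, vanishes at $t=0$, and has derivative $-p(t)$ almost everywhere. Hence $\varepsilon\ge\int_0^1p\,dt\ge3\kappa/(16\mu_+)$, which completes the proof of Eq. (7).

### C. Triplet density and line intensities

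The triplet density is limited by the width of the spectrum. For any reference energy $\omega_0>J_s-J_{\min}$, let

$$\sigma^2=\frac1{m_0}\int(\omega-\omega_0)^2\langle S(\mathbf q,\omega)\rangle_{\mathbf q}\,d\omega.$$

Then

$$n\le\frac{3\sigma^2}{(J_{\min}+\omega_0-J_s)^2}.\tag{11}$$

To see this, write the part of $V$ that involves dimer $i$ as $\mathbf D_i\cdot\mathbf X_i+\mathbf M_i\cdot\mathbf Y_i$, where $\mathbf Y_i=\frac12\sum_{j,ab}J_{ij}^{ab}\mathbf S_{jb}$. On a single dimer,

$$\sum_\alpha b^{\alpha\dagger}D^\alpha=\hat n,\qquad b^{\alpha\dagger}[D^\beta,D^\alpha]=0,\qquad b^{\alpha\dagger}M^\beta=0.$$

These relations give

$$\sum_\alpha\big\langle b_i^\alpha\psi\,\big|\,(H-E_0-\omega_0)D_i^\alpha\psi\big\rangle=-(J_i+\omega_0)n_i-\langle\mathbf M_i\cdot\mathbf Y_i\rangle.$$

Since $\pm\mathbf M_i\cdot\mathbf S_{jb}\le\hat n_i$, the last term is at most $J_sn_i$ in modulus. We also have $\sum_\alpha\|b_i^\alpha\psi\|^2=n_i$. The Cauchy-Schwarz inequality then gives

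$$(J_{\min}+\omega_0-J_s)^2\,n_i\le\sum_\alpha\|(H-E_0-\omega_0)D_i^\alpha\psi\|^2.$$

The average of the right side over $i$ is $m_0\sigma^2\le3\sigma^2$, which proves Eq. (11).

Reference [4] reports line positions but does not tabulate intensities, so $\bar\omega$ must be related to $\omega_h$. We insert Eq. (5) into $m_0=\langle m_1(\mathbf q)/\omega_c(\mathbf q)\rangle_{\mathbf q}$ and obtain the exact relation

$$\omega_h-\bar\omega=\frac{2\langle W\rangle}{Nm_0},\qquad W=\sum_{\langle ij\rangle,ab}\theta_{\mathbf R_i-\mathbf R_j}\,s_as_bJ_{ij}^{ab}\,\mathbf S_{ia}\cdot\mathbf S_{jb}.\tag{12}$$

Here $\theta_{\boldsymbol\delta}=\omega_h\langle\cos(\mathbf q\cdot\boldsymbol\delta)/\omega_c\rangle_{\mathbf q}$. Since $\theta_{\mathbf 0}=1$ and $\theta_{\boldsymbol\delta}=\theta_{-\boldsymbol\delta}$, Parseval's identity gives, on every bond,

$$\theta_{\boldsymbol\delta}^2\le\theta_*^2\equiv\tfrac12\big(\omega_h^2\langle\omega_c^{-2}\rangle_{\mathbf q}-1\big).\tag{13}$$

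The operator $W/\theta_*$ has the same form as $V$. Its couplings are no larger in modulus, and symmetric bonds remain symmetric. Equation (9) therefore applies to it with $\kappa'$ in place of $\kappa$. For every $\mu>0$,

$$\boxed{\ |\omega_h-\bar\omega|\le\frac{2\theta_*}{3-2n}\Big[\Big(G+\mu+\frac{J_s^2}{16\mu}\Big)n+\frac{3\kappa'}{16\mu}\Big]\ }.\tag{14}$$

Equations (6), (7), (11) and (14) together enclose $\bar J_0$, with no assumption on how the intensity varies with $\mathbf q$.

The two-leg ladder, with rung coupling 1 and leg coupling $\lambda$, provides a check. Its known series [5] are $\varepsilon=\frac38\lambda^2+\frac3{16}\lambda^3+O(\lambda^4)$ and

$$\omega=1+\lambda\cos q+\frac{\lambda^2}4(3-\cos2q)+\frac{\lambda^3}8(3-2\cos q-2\cos2q+\cos3q)+O(\lambda^4).$$

Through third order, this dispersion gives $\omega_h-1=\frac14\lambda^2+\frac38\lambda^3$. Equation (6) contributes $\frac14\lambda^2+\frac18\lambda^3$. Equation (12), with $\theta\simeq-\lambda/2$ and $\langle V\rangle/N\simeq-\frac34\lambda^2$, contributes the remaining $\frac14\lambda^3$.

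### D. Intradimer constant of Ba$_{0.1}$Sr$_{2.9}$Cr$_2$O$_8$

For each monoclinic twin, the measured energies are described by [2,4]

$$\omega(\mathbf q)=J_R\sqrt{1+\xi},\qquad \xi=\frac{\gamma_\parallel+\gamma_\perp}{J_R},\qquad J_R=5.332\ \text{meV},\tag{15}$$

with

$$\gamma_\parallel=2[K_1\cos\phi+K_2\cos\chi+K_3\cos(\phi+\chi)],$$

$$\gamma_\perp=I_1\cos(\zeta+\phi)+I_2\cos\zeta+I_3\cos(\zeta-\chi).$$

The three angles are uniformly distributed over the zone. The fitted moduli are $|K_m|=0.777,\ 0.528,\ 0.112$ meV and $|I_m|=0.07,\ 0.20,\ 0.24$ meV. Our bounds hold for any signs and any ordering within each set, so they apply to all three twins.

Equation (15) is used only as a parametrization of the data. We make two assumptions.

1. **Spectrum.** Equation (15) gives the centroid $\omega_c(\mathbf q)$ throughout the zone, and $\sigma^2\le0.75$ meV$^2$ for $\omega_0=5.2$ meV. The fitted band alone has $\sigma^2\approx0.5$ meV$^2$, so this leaves room for line broadening.

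2. **Couplings.** The true couplings satisfy $4.8\le J_i\le5.8$ meV, $J_s\le3.7$ meV, $G\le2.2$ meV and $1.5\le\kappa\le\kappa'\le2.25$ meV$^2$. The fit with $J_3=0$ gives $J_s=3.34$ meV, $G=1.98$ meV and $\kappa=1.84$ meV$^2$. The window thus allows errors of about 10% in the interdimer couplings, and any spatial arrangement of the disorder within these limits.

We first evaluate the zone averages. Terms odd in $\gamma_\perp$ vanish on averaging over $\zeta$. Direct integration, with $\gamma=\gamma_\parallel+\gamma_\perp$ and energies in meV, gives

$$\langle\gamma^2\rangle_{\mathbf q}=2\sum K_m^2+\tfrac12\sum I_m^2=1.841,$$

$$|\langle\gamma^3\rangle_{\mathbf q}|\le12|K_1K_2K_3|+3\max|K_m|\sum_{m<m'}|I_mI_{m'}|<0.74,$$

$$\langle\gamma_\parallel^4\rangle_{\mathbf q}=6\sum K_m^4+24\sum_{m<m'}K_m^2K_{m'}^2=6.96.$$

With $I=\sum|I_m|=0.51$, the interlayer terms add between $0$ and $3I^2\langle\gamma_\parallel^2\rangle_{\mathbf q}+\frac38I^4<1.43$ to the fourth moment. Hence $|\xi|<0.63$, $\langle\xi\rangle_{\mathbf q}=0$, and

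$$\langle\xi^2\rangle_{\mathbf q}=0.06477,\qquad|\langle\xi^3\rangle_{\mathbf q}|\le0.0049,\qquad0.0086\le\langle\xi^4\rangle_{\mathbf q}\le0.0104.$$

We write

$$f=(1+\xi)^{-1/2}=1-\tfrac12\xi+\tfrac38\xi^2-\tfrac5{16}\xi^3+r(\xi)\,\xi^4.$$

The integral form of the Taylor remainder shows that $r$ is decreasing. Its values at $\xi=\pm0.63$ give $0.17\le r\le0.65$. It follows that $1.0242\le\langle f\rangle_{\mathbf q}\le1.0326$, and therefore

$$5.163\le\omega_h\le5.207\ \text{meV}.\tag{16}$$

The series of $(f-1)^2$ in powers of $-\xi$ has nonnegative coefficients. Evaluating its remainder at $\xi=-0.63$ gives $(f-1)^2\le\frac14\xi^2-\frac38\xi^3+1.41\,\xi^4$. The variance of $f$ is thus at most $0.0327$, and Eq. (13) gives $\theta_*\le0.125$.

The remaining inputs are collected in Table I.

**Table I.** Bounds for $x=2.9$ under assumptions 1 and 2.

| Quantity | Obtained from | Result |
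|---|---|---|
| $n$ | Eq. (11) | $\le0.057$ |
| $\varepsilon$ | Eq. (7), with $\mu_+=9.283$ and $\mu_-=2.213$ meV | 0.030 to 0.191 meV |
| $\bar\omega-\bar J_0$ | Eq. (6) | 0.020 to 0.133 meV |
| $\lvert\omega_h-\bar\omega\rvert$ | Eq. (14), with $\mu=2.8$ meV | $\le0.040$ meV |

Combining Table I with Eq. (16), we obtain

$$\boxed{\ 4.99\le\bar J_0\le5.23\ \text{meV}\ }.\tag{17}$$

No Heisenberg Hamiltonian satisfying the two assumptions has $\bar J_0=5.332$ meV. The RPA value is too large by at least 0.10 meV, fifty times its quoted uncertainty.

Assumption 1 could fail if intensity outside the fitted peaks displaced the centroids. We can estimate the intrinsic part of this effect perturbatively. In a uniform crystal, an excited state $|m\rangle$ of energy $\omega_m$ obeys

$$(\omega_m-J_0)\langle m|D_i^\alpha\psi\rangle=-2J_0\langle m|b_i^\alpha\psi\rangle+\langle m|[V,D_i^\alpha]\psi\rangle.$$

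To first order in $V$, the vector $b_i^\alpha\psi$ contains only one triplon. Multi-triplon weight then comes from $[V,D_i^\alpha]$ acting on the singlet product, and this vanishes for symmetric bonds.

Each of the six interlayer bonds of a dimer contributes a weight $6(J_1/4J_0)^2$ near the energy $2J_0$, out of a total weight of 3. The mean centroid shift is therefore

$$\eta\simeq\frac{\sum I_m^2}{4J_0}\approx0.005\ \text{meV}.$$

A shift about twenty times larger would be needed to bring 5.332 meV into the allowed interval. This estimate is not a bound, and it does not cover asymmetric tails caused by disorder.

### E. Comparison with the susceptibility and the parent compounds

For a best estimate we use the second-order value of $\varepsilon$, which gives

$$J_0\simeq\omega_h-\frac{\kappa}{8J_0}+\eta.\tag{18}$$

To lowest order this is $J_0\simeq J_R-\kappa/(2J_R)$. The results are listed in Table II.

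For $x=2.9$, the third-order terms are about 0.01 meV each. Allowing also for higher orders and for the errors of the fitted couplings, we quote $J_0=5.15(3)$ meV. Unlike Eq. (17), this uncertainty is an estimate.

**Table II.** Intradimer constants in meV, and $\kappa$ in meV$^2$. The RPA and susceptibility values are those collected in Ref. [4]. Here $\omega_h$ is evaluated from the even moments through fourth order. For the parent compounds, $J_4$ is counted in the same way as $J_1$.

| | $x=3$ | $x=2.9$ | $x=0$ |
|---|---|---|---|
| RPA fit, $J_R$ | 5.551(9) | 5.332(2) | 2.38 |
| $\kappa$ | 1.81 | 1.84 | 0.60 |
| $\omega_h$ | 5.42 | 5.19 | 2.28 |
| $J_0$ from Eq. (18) | 5.38 | 5.15 | 2.25 |
| $J_0$ from susceptibility | 5.30–5.51 | 5.04(8) | 2.17(2) |

For $x=2.9$, the difference between the neutron and susceptibility results falls from 0.29(8) to 0.11(9) meV. For $x=0$, about 60% of the difference is removed. For $x=3$, the susceptibility values scatter too much to provide a test.

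The tendency of neutron fits to give larger constants, noticed in Ref. [4], is thus largely a bias of the RPA. The bias is nearly the same for $x=3$ and $x=2.9$, so the 4% reduction of $J_0$ upon substitution is confirmed at the level of Eq. (18).

The reduction of $J_e$ is not confirmed. Reference [4] defines $J_e=\sum|I_m|+2\sum|K_m|$. Its tabulated couplings give

$$J_e(x=3)=0.53+2.828=3.36\ \text{meV},\qquad J_e(x=2.9)=0.51+2.834=3.34\ \text{meV}.$$

The difference is far below the uncertainty of about 0.1 meV from the fitted interlayer couplings.

The value 3.6 meV used for $x=3$ comes from Ref. [3], where the sum also contains the couplings $J_4$, totalling 0.19 meV. These were found negligible and set to zero for $x=2.9$. Their omission accounts for most of the quoted 6.9%, while the sum of the six couplings fitted in both crystals is unchanged.

## IV. Conclusions

The mean intradimer constant of a Heisenberg dimer magnet can be enclosed rigorously from its singlet-triplet spectrum and a rough knowledge of the interdimer couplings. The bounds require neither translational invariance nor a particular sign of the exchange. They remain useful at the ratio $J_e/J_0\approx0.65$ of the Cr compounds.

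For Ba$_{0.1}$Sr$_{2.9}$Cr$_2$O$_8$ they give $4.99\le\bar J_0\le5.23$ meV, with a best estimate of 5.15(3) meV in place of 5.332(2) meV. The published fits support a 4% decrease of $J_0$ upon Ba substitution, but no resolved change of $J_e$.

The general inequalities are proved, whereas the numerical interval depends on the two assumptions of Sec. III D. In particular, the published dispersion was measured in one scattering plane, and a large cancellation between $J_2$ and $J_3$ has been assumed absent. The analysis also does not determine the spread of the local constants $J_i$. An intensity-resolved measurement over the whole zone would give $\bar\omega$ and $\sigma$ directly. It would replace assumption 1 and narrow the theoretical interval to about $\pm0.06$ meV.

## References

[1] V. Zapf, M. Jaime, and C. D. Batista, Rev. Mod. Phys. **86**, 563 (2014).

[2] M. Kofu *et al.*, Phys. Rev. Lett. **102**, 037206 (2009); arXiv:0809.5069.

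[3] D. L. Quintero-Castro *et al.*, Phys. Rev. B **81**, 014415 (2010); arXiv:0909.3941.

[4] A. Gazizulina, D. L. Quintero-Castro, and A. Schilling, Phys. Rev. B **96**, 184201 (2017); arXiv:1707.03721.

[5] M. Reigrotzki, H. Tsunetsugu, and T. M. Rice, J. Phys.: Condens. Matter **6**, 9235 (1994).

[6] J. Jensen, D. L. Quintero-Castro, A. T. M. N. Islam, K. C. Rule, M. Månsson, and B. Lake, Phys. Rev. B **89**, 134407 (2014).

[7] D. G. Joshi, K. Coester, K. P. Schmidt, and M. Vojta, Phys. Rev. B **91**, 094404 (2015); arXiv:1407.7870.

[8] P. C. Hohenberg and W. F. Brinkman, Phys. Rev. B **10**, 128 (1974).

[9] G. Xu, C. Broholm, D. H. Reich, and M. A. Adams, Phys. Rev. Lett. **84**, 4465 (2000).

[10] A. Zheludev *et al.*, *Distribution of exchange energy in a bond-alternating S=1 quantum spin chain*, arXiv:cond-mat/0310741.

[11] N. Paul, T. Schuster, and J. Alicea, *Learning Quantum Hamiltonians from the Dynamical Structure Factor*, arXiv:2611.15859.

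[12] M. B. Hastings, *Perturbation Theory and the Sum of Squares*, arXiv:2205.12325.
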